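\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{A note on the strong order hierarchy in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every theory with SOP$_1$ has SOP$_3$ witnessed in a single object variable. This comes from a theorem about the whole strong order hierarchy: if $\tp(a/C)$ is NSOP$_n$ and $\tp(b/Ca)$ is NSOP$_m$, then $\tp(ab/C)$ is NSOP$_{n+m-3}$. For every $n$, we also reduce SOP$_n$ to one variable whenever it has a universal witness.
\end{abstract}

\maketitle

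\section{Introduction}

The subject of this note is the number of object variables needed to witness the strong order properties. Shelah defined SOP$_n$ for $n\geq 3$ \cite{Sh}, and D\v{z}amonja and Shelah extended the hierarchy downwards by SOP$_2$ and SOP$_1$ \cite{DS}. One object variable suffices for SOP$_2$, by Chernikov and Ramsey \cite{CR}, and for SOP$_1$, by Ramsey \cite{R}. Mutchnik then showed that SOP$_1$ implies SOP$_2$ for theories \cite{M}, and Chernikov recently showed that SOP$_2$ implies SOP$_3$ \cite{C3}. These results do not give SOP$_3$ in one variable, because the object variable of Chernikov's witness is the \emph{parameter} variable of the given SOP$_2$ formula. Above the hierarchy there is Lachlan's one-variable theorem for the strict order property \cite{L}. For SOP$_n$ itself, with $n\geq 3$, we know of no earlier reduction in the number of variables. Kim \cite{K} has weak substitutes for one-variable theorems for a large class of other dividing lines, in which the object tuple is made algebraically independent rather than short.

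Shelah's definition of SOP$_n$ asks for a formula $R(u,u')$ with an infinite chain and no $n$-cycle, and does not single out an object variable. Characterizations that do so were given by Shelah for $n=3$ \cite{Sh} and by Day and Mutchnik for larger $n$ \cite{DM}. We say that SOP$_n$ is witnessed in $x$, a subtuple of $u$, if $R$ does not even have a path of length $n$ whose two ends agree on $x$. Lemma \ref{equiv} expresses this in terms of inclusions between definable sets in the variables $x$. For $n=3$ it is the familiar two-formula form of SOP$_3$. The definition applies equally well to partial types in $x$.

Our main result, Theorem \ref{main}, shows that if $\tp(a/C)$ is NSOP$_n$ and $\tp(b/Ca)$ is NSOP$_m$, then $\tp(ab/C)$ is NSOP$_{n+m-3}$. Hence SOP$_{k(n-3)+3}$ in $k$ variables implies SOP$_n$ in one variable. For $n=3$ nothing is lost, and every SOP$_1$ theory has SOP$_3$ in one variable. This strengthens the one-variable theorems of \cite{R} and \cite{CR}. For $n\geq 4$ we do not settle whether SOP$_n$ always implies SOP$_n$ in one variable. We prove that it does when the witness is universal, meaning that it realizes every finite configuration not containing the forbidden cycle (Theorem \ref{univ}). The case $n=3$ of that result is a one-variable theorem for Bailetti's property PM$^{(2)}$ \cite{B}.

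The overall plan is that of Chernikov's argument for TP$_2$ \cite{C2} and Ramsey's for SOP$_1$ \cite{R}: try to rebuild the witnessing configuration over a fixed value of the first variable, and turn a minimal failure into a witness in that variable. What has to be found is a configuration for which this induction closes. The unwinding of digraphs in Section 3 is similar in spirit to Mutchnik's cycle-removal arguments \cite{M2}.

\section{The proof}

Throughout, $T$ is a complete one-sorted theory and we work in a monster model. Tuples are finite and may be empty, formulas may have parameters, and partial types are over small sets and closed under conjunction. An \emph{$R$-path of length $k$} is a sequence $e_0,\dots,e_k$, with repetitions allowed, such that $\models R(e_i,e_{i+1})$ for $i<k$. The formula $R^k(u,u')$ says that there is such a path from $u$ to $u'$. We first fix the definition and give two other forms of it.

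\begin{defn}
Let $n\geq 3$. An \emph{$n$-circuit} is a sequence of formulas $\bar\varphi=(\varphi_k(x_k,x_{k+1}))_{k\in\Z/n\Z}$, where $x_0,\dots,x_{n-1}$ are disjoint tuples of variables, such that $\bigwedge_k\varphi_k(x_k,x_{k+1})$ is inconsistent. Its \emph{object variable} is $x_0$. A \emph{ladder} for $\bar\varphi$ is an array $(a^k_i)_{k\in\Z/n\Z,\,i<\omega}$ such that $\models\varphi_k(a^k_i,a^{k+1}_j)$ for all $k$ and all $i<j$.

A partial type $\pi(x)$ \emph{has SOP$_n$} if some $n$-circuit with object variable $x$ has a ladder in which every $a^0_i$ realizes $\pi$. Otherwise $\pi$ is \emph{NSOP$_n$}. We say that $T$ \emph{has SOP$_n$ in $x$}, or in $|x|$ variables, if $x=x$ has SOP$_n$.
\end{defn}

\begin{lem}\label{equiv}
For a partial type $\pi(x)$ and $n\geq3$, the following are equivalent.
\begin{enumerate}
\item $\pi$ has SOP$_n$.
\item There are a formula $R(u,u')$, with $u=(x,z)$, and a sequence $(b_i)_{i<\omega}$ such that:
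\begin{enumerate}
\item the $x$-part of each $b_i$ realizes $\pi$, and $\models R(b_i,b_j)$ for $i<j$;
\item no $R$-path of length $n$ has first and last terms with the same $x$-part.
\end{enumerate}
\item There are formulas $\psi_1(x;w),\dots,\psi_{n-1}(x;w)$ and tuples $(a_i,b_i)_{i<\omega}$, with $a_i\models\pi$, such that for all $i<j$:
\begin{enumerate}
\item $\models\psi_1(a_i;b_j)\wedge\neg\psi_{n-1}(a_j;b_i)$;
\item $\psi_k(x;b_i)\vdash\psi_{k+1}(x;b_j)$ for $1\leq k\leq n-2$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
(1)$\Rightarrow$(2). Put $u=(x_0,\dots,x_{n-1})$, $R(u,u')=\bigwedge_k\varphi_k(x_k,x'_{k+1})$ and $b_i=(a_i^0,\dots,a_i^{n-1})$. If $e_0,\dots,e_n$ were an $R$-path whose ends have the same $x_0$-part, then taking the $x_k$-part of $e_k$ for each $k<n$ would satisfy $\bigwedge_k\varphi_k$.

(2)$\Rightarrow$(3). Let $a_i$ be the $x$-part of $b_i$ and put $\psi_k(x;u)=\exists z\,R^k((x,z),u)$. If $i<j$ and $\models\psi_{n-1}(a_j;b_i)$, then appending $b_j$ to a witnessing path contradicts (2b). The other conditions follow directly from (2a).

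(3)$\Rightarrow$(1). Take $\varphi_0=\psi_1(x_0;x_1)$, $\varphi_{n-1}=\neg\psi_{n-1}(x_0;x_{n-1})$, and
\[
\varphi_k=\forall x\,(\psi_k(x;x_k)\to\psi_{k+1}(x;x_{k+1}))\qquad(1\leq k\leq n-2).
\]
This is an $n$-circuit, with the ladder $a_i^0=a_i$ and $a_i^k=b_i$ for $k\neq0$.
\end{proof}

\begin{rem}\label{basic}
By (2), $T$ has SOP$_n$ in Shelah's sense if and only if it has SOP$_n$ in some tuple $x$; for the forward direction take $z$ empty. Parameters of $R$ can be absorbed into $z$. By Ramsey's theorem and compactness, the sequence in (2) may be taken to be indexed by $\Q$ and indiscernible over the parameters of $R$ and $\pi$.

If $\pi$ has SOP$_{n+1}$, then it has SOP$_n$: replace $\varphi_1,\varphi_2$ by the single formula $\exists x_2(\varphi_1\wedge\varphi_2)$, and keep only the even-indexed terms of the ladder.
\end{rem}

\begin{rem}\label{three}
For $n=3$, put $\varphi=\psi_1$ and $\psi=\neg\psi_2$. Then (3) says that for $i<j$,
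\[
\models\varphi(a_i;b_j)\wedge\psi(a_j;b_i)\quad\text{and}\quad\{\varphi(x;b_i),\psi(x;b_j)\}\text{ is inconsistent.}
\]
This is the two-formula form of SOP$_3$, as stated in \cite{C3}. As in \cite{DS}, it gives a formula with SOP$_2$, hence SOP$_1$, in the same variables $x$. Indeed, index the sequence by $\Q$ and choose nondegenerate intervals $[s_\eta,t_\eta]$, for $\eta\in2^{<\omega}$, such that the two children of each interval are disjoint subintervals of it. The formulas $\psi(x;b_{s_\eta})\wedge\varphi(x;b_{t_\eta})$ are consistent along branches and inconsistent at incomparable nodes.
\end{rem}

\begin{rem}
One cannot hope to make the whole tuple $u$ a single variable. The generic triangle-free graph has SOP$_3$ \cite{Sh}. But an indiscernible sequence of single vertices has no edges, so by quantifier elimination it is an indiscernible set. Thus a formula $R(u,u')$ with $|u|=1$ that has an infinite chain also has a $3$-cycle.
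\end{rem}

The next fact is needed only for passing from SOP$_1$ to SOP$_3$ in Corollary \ref{sop3}.

\begin{fact}[\cite{M}, \cite{C3}]\label{collapse}
Every theory with SOP$_1$ has SOP$_3$.
\end{fact}

We now set up the main step. Let $p(x,y)$ be a partial type over $C$, and let $p_0(x)=\{\exists y\,\delta(x,y):\delta\in p\}$ be its projection. Let $R(u,u')$ be a formula over $C$ with $u=(x,y,z)$. Let $(b_i)_{i\in\Q}$ be a $C$-indiscernible sequence such that $\models R(b_i,b_j)$ for $i<j$ and the $(x,y)$-part of each $b_i$ realizes $p$. Put
\[
\alpha_k(u';x,y)=\exists z\,R^k(u',(x,y,z)),\qquad \beta(x,y;u')=\exists z\,R((x,y,z),u').
\]
For a finite $I\subseteq\Q$, write $b_I$ for $(b_i)_{i\in I}$, listed in increasing order. A list of tuples in the place of $u'$ stands for the conjunction over its members. Write $I_{\leq t}=\{i\in I:i\leq t\}$, and similarly $I_{<t}$ and $I_{>t}$.

\begin{lem}\label{step}
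Suppose $p_0$ is NSOP$_n$, and let $\delta\in p$. Let $K,A,B$ be pairwise disjoint finite subsets of $\Q$ with $K<A\cup B$. Then $p_0(x)$ is consistent with the formula $\Gamma_{K,A,B}(x)$ given by
\[
\bigwedge_{t\in\{-\infty\}\cup A}\exists y\,\big[\delta(x,y)\wedge\alpha_1(b_K;x,y)\wedge\alpha_{n-2}(b_{A_{\leq t}};x,y)\wedge\beta(x,y;b_{B_{>t}})\big].
\]
\end{lem}

\begin{proof}
We use induction on $|A|$, for all $K$ and $B$ at once. If $A=\emptyset$, choose $q\in\Q$ with $K<q<B$. The $x$-part of $b_q$ realizes $p_0\cup\{\Gamma_{K,\emptyset,B}\}$, with the $y$-part of $b_q$ as witness.

Now let $s=\min A$. Enlarging $B$ only strengthens $\Gamma_{K,A,B}$, so we may assume that $F=B_{<s}$ is nonempty. Put $A'=A\setminus\{s\}$ and $B'=B_{>s}$, so that
\[
K<F<s<A'\cup B'.
\]
Suppose that $\varepsilon(x)\wedge\Gamma_{K,A,B}(x)$ is inconsistent for some finite conjunction $\varepsilon$ of formulas from $p_0$. We will show that $p_0$ has SOP$_n$.

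Let $w$ be a copy of $u$, and let $\bar v$ be a list of $|F|$ copies of $u$. Write $\delta'(x,y)$ for $\delta(x,y)\wedge\alpha_1(b_K;x,y)$. Define
\[
\varphi(x,\bar v)=\varepsilon(x)\wedge\exists y\,\big[\delta'(x,y)\wedge\beta(x,y;\bar v)\wedge\beta(x,y;b_{B'})\big],
\]
and, for $l\geq1$, let $\psi_l(w,x)$ be
\[
\bigwedge_{t\in\{-\infty\}\cup A'}\exists y\,\big[\delta'(x,y)\wedge\alpha_l(w;x,y)\wedge\alpha_{n-2}(b_{A'_{\leq t}};x,y)\wedge\beta(x,y;b_{B'_{>t}})\big].
\]
Then $\varepsilon\wedge\Gamma_{K,A,B}$ is equivalent to $\varphi(x,b_F)\wedge\psi_{n-2}(b_s,x)$. Here $\varphi$ accounts for the conjunct of $\Gamma_{K,A,B}$ with $t=-\infty$, and the conjunct with $t=s$ is the conjunct of $\psi_{n-2}$ with $t=-\infty$.

In the variables $x,\bar v,w_2,\dots,w_{n-1}$, consider the formulas
\begin{align*}
\varphi_0(x,\bar v)&=\varphi(x,\bar v),\\
\varphi_1(\bar v,w_2)&=\neg\exists x\,\big(\varphi(x,\bar v)\wedge\psi_{n-2}(w_2,x)\big),\\
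\varphi_k(w_k,w_{k+1})&=R(w_k,w_{k+1})\qquad(2\leq k\leq n-2),\\
\varphi_{n-1}(w_{n-1},x)&=\psi_1(w_{n-1},x).
\end{align*}
They form an $n$-circuit. Indeed, if $w_2,\dots,w_{n-1}$ is an $R$-path, it has length $n-3$, so $\alpha_1(w_{n-1};x,y)$ implies $\alpha_{n-2}(w_2;x,y)$ for every $y$. Thus $\varphi_2\wedge\dots\wedge\varphi_{n-1}$ implies $\psi_{n-2}(w_2,x)$, which contradicts $\varphi_0\wedge\varphi_1$.

It remains to find a ladder. Choose sets $F_i\subseteq\Q$ of size $|F|$ and points $s_i\in\Q$ with
\[
K<F_0<s_0<F_1<s_1<\dots<A'\cup B'.
\]
Put $a^1_i=b_{F_i}$, and $a^k_i=b_{s_i}$ for $2\leq k\leq n-1$. We have $\models\varphi_1(b_F,b_s)$ by assumption, so indiscernibility gives $\models\varphi_1(a^1_i,a^2_j)$ for $i<j$. The requirements for $2\leq k\leq n-2$ hold because $\models R(b_{s_i},b_{s_j})$ for $i<j$.

Finally, fix $i<h<\omega$ and put
\[
K^*=K\cup\{s_j:j<i\},\qquad B^*=B'\cup\bigcup_{i<j\leq h}F_j.
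\]
The sets $K^*,A',B^*$ are pairwise disjoint, and $K^*<A'\cup B^*$. By induction, some $c\models p_0$ satisfies $\Gamma_{K^*,A',B^*}$. The conjunct with $t=-\infty$ gives $\models\varphi(c,b_{F_j})$ for $i<j\leq h$. All the conjuncts together give $\models\psi_1(b_{s_j},c)$ for $j<i$. By compactness, there is $a^0_i\models p_0$ with $\models\varphi_0(a^0_i,a^1_j)$ for all $j>i$ and $\models\varphi_{n-1}(a^{n-1}_j,a^0_i)$ for all $j<i$. This completes the ladder, contradicting the hypothesis on $p_0$.
\end{proof}

\begin{thm}\label{main}
Let $n,m\geq3$. Suppose the partial type $p(x,y)$ has SOP$_{n+m-3}$ and its projection $p_0(x)$ is NSOP$_n$. Then $p(c,y)$ has SOP$_m$ for some $c\models p_0$.

In particular, if $\tp(a/C)$ is NSOP$_n$ and $\tp(b/Ca)$ is NSOP$_m$, then $\tp(ab/C)$ is NSOP$_{n+m-3}$.
\end{thm}

\begin{proof}
By Lemma \ref{equiv} and Remark \ref{basic}, there are $R$ and $(b_i)_{i\in\Q}$ as in the setting of Lemma \ref{step}, such that no $R$-path of length $n+m-3$ has ends with the same $(x,y)$-part. For $1\leq k\leq m-1$ and $i<\omega$, put $a^k_i=b_{i+k/m}$. We claim that the following set of formulas in the variables $x,(y_i)_{i<\omega}$ is consistent:
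\[
\bigcup_{i<\omega}\Big(p(x,y_i)\cup\{\alpha_{n-2}(a^{m-1}_j;x,y_i):j<i\}\cup\{\beta(x,y_i;a^1_j):j>i\}\Big).
\]
A finite part of it follows from the restriction to indices below some $h$, with a single $\delta\in p$ in place of $p$. Apply Lemma \ref{step} with
\[
K=\emptyset,\qquad A=\{j+\tfrac{m-1}{m}:j<h\},\qquad B=\{j+\tfrac1m:j<h\}.
\]
The sets $A$ and $B$ are disjoint because $m\geq3$. The conjunct with $t=-\infty$ provides $y_0$, and the conjunct with $t=i-1+\frac{m-1}{m}$ provides $y_i$ for $0<i<h$. This proves the claim. Let $c,(a^0_i)_{i<\omega}$ be a realization.

The array $(a^k_i)$ is now a ladder for the $m$ formulas
\[
\beta(c,y;u_1),\quad R(u_1,u_2),\ \dots,\ R(u_{m-2},u_{m-1}),\quad\alpha_{n-2}(u_{m-1};c,y),
\]
and each $a^0_i$ realizes $p(c,y)$. A solution of their conjunction would give an $R$-path of length $1+(m-2)+(n-2)=n+m-3$ whose ends both have $(x,y)$-part $(c,y)$. So these formulas form an $m$-circuit, and $p(c,y)$ has SOP$_m$.

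For the last assertion, take $p=\tp(ab/C)$ and move $c$ to $a$ by an automorphism over $C$.
\end{proof}

\begin{cor}\label{count}
Let $k\geq1$ and $n\geq3$. If $T$ has SOP$_{k(n-3)+3}$ in $k$ variables, then $T$ has SOP$_n$ in one variable. In particular, if a single formula witnesses SOP$_n$ for every $n$, then $T$ has SOP$_n$ in one variable for every $n$.
\end{cor}

\begin{proof}
The case $k=1$ is trivial. For $k>1$, write the object tuple as $(x,y)$ with $|x|=1$. If $T$ does not have SOP$_n$ in $x$, apply Theorem \ref{main} to the trivial partial type with $m=(k-1)(n-3)+3$. It gives SOP$_m$ in the $k-1$ variables $y$, and the induction hypothesis applies.
\end{proof}

\begin{cor}\label{sop3}
If $T$ has SOP$_1$, then $T$ has SOP$_3$ in one variable. That is, there are formulas $\varphi(x;w)$ and $\psi(x;w)$ with $|x|=1$, and a sequence $(a_i,b_i)_{i<\omega}$, such that for all $i<j$ we have $\models\varphi(a_i;b_j)\wedge\psi(a_j;b_i)$, while $\{\varphi(x;b_i),\psi(x;b_j)\}$ is inconsistent.
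\end{cor}

\begin{proof}
By Fact \ref{collapse}, $T$ has SOP$_3$ in $k$ variables for some $k$. Apply Corollary \ref{count} with $n=3$, and then Remark \ref{three}.
\end{proof}

\section{Universal witnesses}

The loss in Theorem \ref{main} comes from the path of length $n-3$ hidden in $\alpha_{n-2}$. It can be avoided if the witness realizes more than ladders. Fix $n\geq3$.

\begin{defn}
A \emph{graded digraph} is a finite digraph $H$ with a partition $(H_k)_{k\in\Z/n\Z}$ such that every edge goes from some $H_k$ to $H_{k+1}$. It is \emph{admissible} if it has no directed cycle of length $n$. A sequence of formulas $(\varphi_k(x_k,x_{k+1}))_{k\in\Z/n\Z}$ \emph{realizes} $H$ if there are tuples $(a_h)_{h\in H}$ with $\models\varphi_k(a_h,a_{h'})$ for every edge $h\to h'$ with $h\in H_k$. An $n$-circuit is \emph{universal} if it realizes every admissible graded digraph.
\end{defn}

\begin{rem}\label{uniform}
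The finite parts of a ladder form admissible graded digraphs, so a universal $n$-circuit witnesses SOP$_n$ in its object variable.

Admissible graded digraphs are closed under disjoint unions. Hence, if formulas $\bar\chi(w)$ depend on a parameter $w$, and each admissible $H$ is realized by $\bar\chi(e)$ for some $e$, then by compactness a single $e$ works for all $H$.
\end{rem}

\begin{lem}\label{constant}
Suppose $\bar\varphi$ is a universal $n$-circuit with object variable $(x,y)$, and no universal $n$-circuit has object variable $x$. Then every admissible $H$ has a realization by $\bar\varphi$ in which all $a_h$ with $h\in H_0$ have the same $x$-part.
\end{lem}

\begin{proof}
Let $G$ be a graded digraph with $G_0=\emptyset$. A \emph{view} $V$ of $G$ consists of:
\begin{itemize}
\item a finite index set $I=I^+\sqcup I^-$;
\item pairwise disjoint, possibly empty, sets $(P_i)_{i\in I}$, with $P_i\subseteq G_1$ for $i\in I^+$ and $P_i\subseteq G_{n-1}$ for $i\in I^-$;
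\item a set $E\subseteq I^+\times I^-$ that contains $(i,j)$ whenever $G$ has a directed path from $P_i$ to $P_j$.
\end{itemize}
The \emph{weight} of $V$ is $|E|$. A set $S\subseteq I$ is \emph{free} if it does not contain both terms of any pair in $E$. Introduce a tuple of variables $u_v$ for each $v\in G$, a copy of $x_k$ when $v\in G_k$. For free $S$, put
\[
\sigma_{V,S}(x,y)=\bigwedge_{i\in S\cap I^+}\ \bigwedge_{v\in P_i}\varphi_0((x,y),u_v)\ \wedge\bigwedge_{j\in S\cap I^-}\ \bigwedge_{v\in P_j}\varphi_{n-1}(u_v,(x,y)).
\]
Given a finite list $\mathcal V$ of views of $G$, introduce variables $x_V$ and $y_{V,S}$ for $V\in\mathcal V$ and $S$ free for $V$. Let $\Phi_{G,\mathcal V}$ be the conjunction of all the $\sigma_{V,S}(x_V,y_{V,S})$ and of the formulas $\varphi_k(u_v,u_{v'})$ for all edges $v\to v'$ with $v\in G_k$.

We claim that $\Phi_{G,\mathcal V}$ is always consistent. This implies the lemma. To see this, take $G=H\setminus H_0$ and a single view, in which the $P_i$ are the singletons of $H_1\cup H_{n-1}$ and $E$ consists of the pairs joined by a directed path in $G$. Since $H$ is admissible, the neighbours of each $h\in H_0$ form a free set.

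We prove the claim by lexicographic induction on the pair consisting of the largest weight in $\mathcal V$ and the number of views of that weight. Suppose first that no view has positive weight. For each $V\in\mathcal V$, add to $G$ a vertex of grade $0$, with edges to $\bigcup_{i\in I^+}P_i$ and from $\bigcup_{j\in I^-}P_j$. The resulting graded digraph is admissible, and any realization of it satisfies $\Phi_{G,\mathcal V}$, with $y_{V,S}$ independent of $S$.

Otherwise, choose $V\in\mathcal V$ of largest weight and a pair $(i,j)$ in its set $E$. Let $U$ be the set of vertices on directed paths from $P_i$ to $P_j$. Put $U_k=U\cap G_k$ and $\bar u_k=(u_v)_{v\in U_k}$. Then $U_1\subseteq P_i$ and $U_{n-1}\subseteq P_j$, and the other sets of the view $V$ miss $U$. Let $w$ list the variables $u_v$ for $v\notin U$, together with all $x_{V'}$ and $y_{V',S}$ for the other views $V'$ in the list. With $S$ ranging over sets free for $V$, define
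\[
\chi_0(x_V,\bar u_1;w)=\bigwedge_{S\not\ni j}\exists y\,\sigma_{V,S}(x_V,y),\qquad
\chi_{n-1}(\bar u_{n-1},x_V;w)=\bigwedge_{S\not\ni i}\exists y\,\sigma_{V,S}(x_V,y).
\]
Every free set omits $i$ or $j$, so these two formulas account for all the $\sigma_{V,S}$. The rest of $\Phi_{G,\mathcal V}$ is a conjunction of instances of the formulas in $\bar\varphi$. Each of these instances has its variables among $\bar u_k,\bar u_{k+1},w$ for some $1\leq k\leq n-2$. Group them accordingly into formulas $\chi_k(\bar u_k,\bar u_{k+1};w)$.

Suppose $\Phi_{G,\mathcal V}$ is inconsistent. Then $\bar\chi(e)$ is an $n$-circuit with object variable $x_V$ for every value $e$ of $w$. By Remark \ref{uniform}, we will reach a contradiction if we show that each admissible $H$ is realized by some $\bar\chi(e)$.

Given $H$, let $G'$ have the vertex set
\[
(G\setminus U)\ \sqcup\bigsqcup_{1\leq k\leq n-1}(U_k\times H_k),
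\]
graded by the natural projection $G'\to G$. Put an edge from one vertex of $G'$ to another when their projections form an edge of $G$, with one further requirement: an edge $(v,h)\to(v',h')$ also needs $h\to h'$ in $H$.

Define a list $\mathcal V'$ of views of $G'$. Each view in $\mathcal V$ other than $V$ is pulled back along the projection, with the same index set and the same $E$. The view $V$ is replaced by a view $V_h$ for each $h\in H_0$. This has the same index set as $V$, has $E\setminus\{(i,j)\}$ in place of $E$, and has the same sets as $V$ except that $P_i$ and $P_j$ become
\begin{align*}
P_i^h&=(P_i\setminus U)\cup\big(U_1\times\{h'\in H_1:h\to h'\}\big),\\
P_j^h&=(P_j\setminus U)\cup\big(U_{n-1}\times\{h'\in H_{n-1}:h'\to h\}\big).
\end{align*}
Directed paths in $G'$ project to directed paths in $G$. So, to see that these are views, we need only check that $G'$ has no directed path from $P^h_i$ to $P^h_j$. The projection of such a path would lie in $U$. The path would therefore have the form $(v_1,h_1)\to\dots\to(v_{n-1},h_{n-1})$, and $h\to h_1\to\dots\to h_{n-1}\to h$ would be an $n$-cycle in $H$.

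Each $V_h$ has smaller weight than $V$, so by induction $\Phi_{G',\mathcal V'}$ has a solution. Let $e$ consist of the values it gives to the $u_v$ with $v\notin U$ and to the variables of the pulled-back views. For $h\in H_0$, let $a_h$ be the value of $x_{V_h}$. For $h\in H_k$ with $k\neq0$, let $a_h$ be the value of $(u_{(v,h)})_{v\in U_k}$.

Let $h\to h'$ be an edge of $H$ with $h\in H_k$. If $1\leq k\leq n-2$, each conjunct of $\chi_k(a_h,a_{h'};e)$ is one of the conditions imposed by $\Phi_{G',\mathcal V'}$. If $k=0$, then $\models\chi_0(a_h,a_{h'};e)$, because every set free for $V$ is free for $V_h$, and $U_1\times\{h'\}\subseteq P_i^h$. The case $k=n-1$ is the same, using $V_{h'}$ and $U_{n-1}\times\{h\}\subseteq P_j^{h'}$. So $\bar\chi(e)$ realizes $H$, as required.
\end{proof}

\begin{thm}\label{univ}
Let $n\geq3$. If $T$ has a universal $n$-circuit, then it has one whose object variable is a single variable. In particular, $T$ has SOP$_n$ in one variable.
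\end{thm}

\begin{proof}
Let $\bar\varphi$ be a universal $n$-circuit with object variable $(x,y)$, where $|x|=1$. If no universal $n$-circuit has object variable $x$, then Lemma \ref{constant} and Remark \ref{uniform} give $c$ such that substituting $c$ for $x$ in $\bar\varphi$ yields a universal $n$-circuit with object variable $y$. The theorem follows by induction on the length of the object variable.
\end{proof}

For example, Theorem \ref{univ} applies to any theory interpreting a digraph that has no closed directed walk of length $n$ and contains every finite digraph of directed girth greater than $n$. One takes every $\varphi_k$ to define the edge relation.

A formula $\varphi(x;w)$ is PM$^{(2)}$ \cite{B} if for every finite graph there are parameters $b_v$, indexed by its vertices, such that the formulas $\varphi(x;b_v)$ are consistent along each clique and inconsistent at each pair of distinct non-adjacent vertices; we use the formulation in \cite{K}.

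\begin{cor}
If $T$ has a PM$^{(2)}$ formula, then it has one in a single object variable.
\end{cor}

\begin{proof}
If $\varphi(x;w)$ is PM$^{(2)}$, then
\[
\varphi(x;w_1),\quad\neg\exists x\,(\varphi(x;w_1)\wedge\varphi(x;w_2)),\quad\varphi(x;w_2)
\]
is a universal $3$-circuit. To realize an admissible $H$, use the graph on $H_1\cup H_2$ whose non-edges are the edges of $H$. In this graph the neighbours of each $h\in H_0$ form a clique.

By Theorem \ref{univ}, there is then a universal $3$-circuit $\bar\varphi$ with $|x_0|=1$. The formula $\varphi_0(x_0,x_1)\wedge\varphi_2(x_2,x_0)$, with parameter variables $(x_1,x_2)$, is PM$^{(2)}$. Indeed, given a finite graph, let $H_1$ and $H_2$ be copies of its vertex set, with an edge from $v\in H_1$ to $v'\in H_2$ when $v,v'$ are distinct and non-adjacent. Let $H_0$ be the set of cliques, each joined to both copies of its members. This graded digraph is admissible, and a realization of it supplies the parameters.
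\end{proof}

\begin{rem}
We have not decided, for $n\geq4$, whether every theory with SOP$_n$ has SOP$_n$ in one variable, nor whether the bound $n+m-3$ in Theorem \ref{main} is optimal when $n,m\geq4$. A counterexample to the first statement could have no universal $n$-circuit, by Theorem \ref{univ}. By Corollary \ref{count}, it would also fail to have SOP$_{k(n-3)+3}$ in $k$ variables for every $k$, and so would not have the strict order property.
\end{rem}

\end{document}
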